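\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Correlation Tensors of Bounded and Positive-Definite Mixing Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the correlation tensors of homogeneous and isotropic random fields that are generated by Poisson noise and stay strictly inside a given convex set of tensors, such as the cone of conductivity or stiffness tensors. They are exactly those that have a spectral density and are realised, under the same constraint, by a random trigonometric polynomial. In particular, every spectral density, in every rank and dimension, belongs to a bounded, continuous, mixing field. Its peak fluctuation can be kept below any number greater than $\sqrt2$ times its root mean square fluctuation, and $\sqrt2$ is best possible. For regular spectral densities, mixing imposes no restriction beyond the classical realisability inequalities.
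\end{abstract}

\section{Introduction}

The constitutive properties of a heterogeneous continuum are tensor-valued functions of position. Conductivity and permittivity have rank~$2$, and stiffness has rank~$4$. When the microstructure is random, these functions become random fields, and the quantities most often available from experiment are the mean value and the two-point correlation tensor.

Consider steady heat conduction. By Fourier's law and the balance of energy, the temperature $\theta$ in a medium with conductivity $T(x)$ satisfies
\[
\nabla\cdot(T(x)\nabla\theta)=0.
\]
The standard theory of this equation makes two demands on $T$. The first is uniform ellipticity: there are non-random $0<\alpha\le\beta<\infty$ with
\begin{equation}\label{eq:ell}
\alpha|v|^2\le(T(x)v,v)\le\beta|v|^2 .
\end{equation}
The second is ergodicity, which allows one specimen to represent the ensemble. Under these conditions Kozlov \cite{Kozlov} and Papanicolaou and Varadhan \cite{PV} proved that the medium has a non-random effective conductivity. Which mean values and correlation tensors can such a medium have?

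Without the constraint \eqref{eq:ell}, the possible correlation tensors are known. Yaglom \cite{Yaglom} found them for homogeneous and isotropic vector fields. Malyarenko and Ostoja-Starzewski \cite{MO} proved that for symmetric rank~$2$ tensors over $\R^3$ they have the form
\begin{equation}\label{eq:MO}
R_{ij\ell m}(\xi)=\sum_{n=1}^3\int_0^\infty\sum_{q=1}^5N_{nq}(\lambda,|\xi|)L^q_{ij\ell m}(\xi)\dd\Phi_n(\lambda),
\end{equation}
where $\Phi_n$ are finite measures, $L^q$ are isotropic tensor functions, and $N_{nq}$ are combinations of spherical Bessel functions. Higher ranks are treated in \cite{MObook}. Every such tensor is realised by a Gaussian field, but a non-trivial Gaussian field violates \eqref{eq:ell}. As Shivanand, Rosi\'c, and Matthies \cite{SRM} observe, positive definiteness lies outside the scope of these linear methods.

The usual remedy is a pointwise nonlinear transformation of auxiliary fields, see Soize \cite{Soize} and \cite{SRM}. This alters the correlation tensor, and not every target can be reached. For example, a non-constant bounded function of an ergodic scalar Gaussian field has infinitely many non-zero Hermite coefficients, so its spectrum is never bounded.

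Constraints on the values are the subject of the realisability problem. McMillan \cite{McMillan} and Shepp \cite{Shepp} described the covariances of two-valued processes by linear inequalities. Lachi\`eze-Rey and Molchanov \cite{LM} developed a general theory, and Emery and Lantu\'ejoul \cite{EL} recently treated real fields with a prescribed set of values. These convexity arguments produce mixtures and do not give ergodicity. A typical mixture is the random wave
\begin{equation}\label{eq:wave}
\sqrt2\,\sigma\cos((p,x)+\varphi)
\end{equation}
used by Shinozuka \cite{Shinozuka}. It is bounded and can have any spectrum, but each specimen shows a single wavenumber; see also \cite{BP}. Ergodicity can be a serious restriction. Foia\c{s} and Str\u{a}til\u{a} \cite{FS} found non-atomic singular spectral measures that force an ergodic stationary sequence to be Gaussian, and therefore unbounded.

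In this paper, we solve the realisability problem with convex constraints for fields generated by Poisson noise. Such fields are strictly homogeneous, strictly isotropic, and mixing of all orders. The correlation tensor is matched exactly, and the spectral density may be any integrable function of the required symmetry. We know of no earlier proof that every spectral density belongs to a bounded ergodic process, even for scalar processes on the line.

Section~\ref{sec:2} contains the definitions and the three theorems. The proofs occupy Section~\ref{sec:3}. Some consequences and open questions are collected in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

Let $d\ge1$, let $G$ be a closed subgroup of $O(d)$, and let $U$ be an orthogonal representation of $G$ in a finite-dimensional Euclidean space $L$ with complexification $L_{\mathbb C}$. The main examples have $G=O(3)$, with $L=\R^3$ for velocity, $L=\mathsf S^2(\R^3)$ for conductivity and stress, and $L=\mathsf S^2(\mathsf S^2(\R^3))$ for stiffness. If $G$ is trivial, isotropy is not required.

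We write $|\cdot|$ for Euclidean norms and for Lebesgue measure, and $\|\cdot\|$ for the Hilbert--Schmidt norm. Hermitian operators are ordered as quadratic forms. The Fourier transform is $\hat u(p)=\int u(x)e^{-\ii(p,x)}\dd x$.

\begin{definition}
An \emph{isotropic pair} $(m,R)$ consists of a $U$-invariant vector $m\in L$ and a real operator-valued function
\[
R(\xi)=\int_{\R^d}e^{\ii(p,\xi)}\dd F(p),\qquad R(k\xi)=U(k)R(\xi)U(k)^{-1}\quad(k\in G),
\]
where $F$ is a finite measure whose values are nonnegative-definite operators in $L_{\mathbb C}$. A random field $T$ \emph{realises} the pair if
\[
\E[T(x)]=m,\qquad\E[(T(x)-m)(T(y)-m)^\top]=R(x-y).
\]
\end{definition}

If $\mathrm dF=f\dd p$, we call $f$ the \emph{spectral density}. We choose a Borel version with $f(-p)=\overline{f(p)}$ and $f(kp)=U(k)f(p)U(k)^{-1}$ everywhere, and put
\[
\sigma^2=\tr R(0)=\int\tr f(p)\dd p .
\]

Let $\N$ be the Poisson process on $\R^d\times G\times[0,\infty)$ whose intensity is the product of Lebesgue, normalised Haar, and Lebesgue measures. A point $(a,k,u)$ is a germ with position $a$, orientation $k$, and mark $u$. Shifts act on positions, and $k'\in G$ sends $(a,k,u)$ to $(k'a,k'k,u)$.

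\begin{definition}
A random field is \emph{Poisson-generated} if $T(x)=\Psi(\N-x)$, where $\Psi$ is a measurable $L$-valued function of a configuration $\nu$, and $\Psi(k\nu)=U(k)\Psi(\nu)$ for all $k\in G$.
\end{definition}

Shot noise, Boolean models, and Poisson--Voronoi polycrystals are of this kind. Every Poisson-generated field inherits strict homogeneity, strict isotropy, and mixing of all orders from $\N$. The next class is very different.

\begin{definition}
A \emph{powder} is a strictly homogeneous random field of the form
\[
P(x)=\sum_{p\in S}v_pe^{\ii(p,x)},\qquad v_{-p}=\overline{v_p}\ne0,
\]
where $S=-S$ is a random finite set and $v_p\in L_{\mathbb C}$ are random amplitudes.
\end{definition}

The name comes from powder diffraction: each specimen is perfectly ordered, and a continuous spectrum appears only after averaging over specimens. The wave \eqref{eq:wave} is an example.

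Fix an open convex $U$-invariant set $\mathcal O\subset L$. We call a field \emph{admissible} if its values lie almost surely in a non-random compact subset of $\mathcal O$. For the cone of positive-definite tensors, this is condition \eqref{eq:ell}.

Finally, we call a spectral density \emph{regular} if the following two conditions hold. First, $f=\Pi f\Pi$, where $\Pi(p)$ is an orthogonal projection in $L_{\mathbb C}$ that depends smoothly on $p/|p|$ and satisfies $\Pi(-p)=\overline{\Pi(p)}$. Second, for all $\eps,\Lambda>0$ there is $\eta\in(0,1)$ with
\begin{equation}\label{eq:reg}
\Pi(p)f(p+q)\Pi(p)\le(1+\eps)f(p),\qquad0<|p|\le\Lambda,\quad|q|\le\eta|p|.
\end{equation}
By uniform continuity, \eqref{eq:reg} holds if $f(\lambda e)=\lambda^\alpha f_1(\lambda,e)$, where $f_1$ is continuous on $[0,\infty)\times S^{d-1}$ and has the same range as $\Pi(e)$. This includes all continuous invertible densities, power-law poles and zeros at the origin, and the solenoidal von K\'arm\'an spectrum.

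Our results are as follows. Regularity is used only in the third.

\begin{theorem}\label{th:1}
For an isotropic pair $(m,R)$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The pair is realised by an admissible Poisson-generated field.
\item[\textup{(ii)}] The pair has a spectral density and is realised by an admissible powder.
\end{enumerate}
The field in \textup{(i)} can be chosen with continuous realisations.
\end{theorem}

\begin{theorem}\label{th:2}
An isotropic pair is realised by a bounded Poisson-generated field if and only if it has a spectral density. In that case, for every $M>\sqrt{2\tr R(0)}$ there is such a field with continuous realisations and
\[
\sup_{x\in\R^d}|T(x)-m|\le M .
\]
In no dimension can $2$ be replaced by a smaller constant, even for scalar fields.
\end{theorem}

In particular, consider any tensor \eqref{eq:MO} with absolutely continuous $\Phi_1$, $\Phi_2$, $\Phi_3$. It is the correlation tensor of a continuous, uniformly elliptic, strictly isotropic, mixing conductivity with mean $m_0\delta_{ij}$, $m_0>0$, as soon as
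\[
m_0^2>2\sum_{i,j}R_{ijij}(0).
\]

\begin{theorem}\label{th:3}
If the pair has a regular spectral density, then \textup{(i)} and \textup{(ii)} are also equivalent to each of the following.
\begin{enumerate}
\item[\textup{(iii)}] The pair is realised by some admissible random field.
\item[\textup{(iv)}] There is a compact set $K\subset\mathcal O$ such that
\[
a_0+\sum_{i,j=1}^n\tr\bigl(A_{ij}R(x_j-x_i)\bigr)\ge0
\]
for all $n$, all $x_1,\dots,x_n\in\R^d$, and all real quadratic polynomials
$a_0+\sum_i(a_i,v_i-m)+\sum_{i,j}(v_i-m,A_{ij}(v_j-m))$
that are nonnegative on $K^n$.
\end{enumerate}
\end{theorem}

The equivalence of (iii) and (iv) is classical. The new assertion is that they imply (i).

\section{Proofs}\label{sec:3}

We begin with the tools shared by the three proofs. The difficulty is the following. Gluing independent specimens together preserves the constraint on the values but blurs the spectrum. Filtering repairs the spectrum, but the filter need not have an integrable kernel: $f$ may vanish on a dense open set. The filtered field is therefore unbounded in general. However, a conditional expectation preserves both a convex constraint and an upper bound on the spectrum. We shall find a $\sigma$-field under which the glued and filtered fields become uniformly close while keeping almost all their variance.

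Subtracting $m$, we assume $m=0$. Throughout, $K$ is a compact convex $U$-invariant set containing $0$, $K_\eps$ is its closed $\eps$-neighbourhood, and $M=\max_{v\in K}|v|$. Every centred admissible field takes values in such a set $K\subset\mathcal O$. The letter $C$ denotes constants depending only on $d$ and $M$. For a singular operator, $f^{-1/2}$ is the inverse of $f^{1/2}$ on its range and zero on its kernel.

Fix a radial Schwartz function $\phi\ge0$ with $\phi(0)>0$, $\int\phi=1$, and $\hat\phi(p)=0$ for $|p|\ge1$. Put $\phi_s=s^{-d}\phi(\cdot/s)$. Convolution with $\phi_s$ keeps values in $K$ and multiplies a spectral density by $|\hat\phi(sp)|^2\le1$.

Let $u\in L^2(\R^d;L_{\mathbb C})$ have spectrum in the ball $|p|\le\Lambda$. Then $\sum_{j\in\Z^d}|u(j/\Lambda)|^2=\Lambda^d\|u\|_2^2$, and $u(x)=\sum_ju(j/\Lambda)\omega_0(\Lambda x-j)$ for a fixed Schwartz function $\omega_0$. Let $\mathcal S_\Lambda u$ be the sequence of real coordinates of these samples, multiplied by a suitable constant. Then
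\begin{equation}\label{eq:sample}
\|u\|_\infty\le\|\mathcal S_\Lambda u\|_{\ell^\infty},\qquad\|\mathcal S_\Lambda u\|_{\ell^2}^2\le C_0\Lambda^d\|u\|_2^2,
\end{equation}
where $C_0$ depends only on $d$ and $\dim L$.

Averaging $P(x+\xi)P(x)^\top$ over $x$ shows that a bounded centred powder has spectral measure
\begin{equation}\label{eq:powder}
F=\E\sum_{p\in S}v_pv_p^*\,\delta_p .
\end{equation}

\begin{lemma}\label{lem:wave}
Every spectral density $f$, isotropic or not, belongs to a centred powder with $|P(x)|\le\sqrt2\,\sigma$.
\end{lemma}

\begin{proof}
This is the vector form of \eqref{eq:wave}. Assume $\sigma>0$, and let $(e_j)$ be an orthonormal basis of $L$. Choose $(p,j)$ with density $|f^{1/2}(p)e_j|^2/\sigma^2$, let $v$ be the unit vector along $f^{1/2}(p)e_j$, and let $\varphi$ be an independent uniform phase. The field $\sqrt2\,\sigma\operatorname{Re}(ve^{\ii((p,x)+\varphi)})$ has correlation tensor $\sigma^2\operatorname{Re}\E[vv^*e^{\ii(p,\xi)}]=R(\xi)$.
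\end{proof}

The next lemma is the main tool. Its proof combines the freezing of constraints in the discrepancy algorithm of Lovett and Meka \cite{LovettMeka} with Eldan's stochastic localisation \cite{Eldan}. Localisation was steered to preserve a nonlinear constraint by Klartag \cite{Klartag}, and to preserve an expectation by Eldan, Koehler, and Zeitouni \cite{EKZ}.

\begin{lemma}\label{lem:obs}
Let $g$ be a standard Gaussian vector in $\R^n$. Let $W=(W^i)_{i\ge1}$ be a sequence of real centred functions of $g$ with $h=\sum_i\E(W^i)^2<\infty$. On an extension of the probability space there is a $\sigma$-field $\G$ such that
\[
\sup_i|\E[W^i\mid\G]|\le2\quad\text{a.s.},\qquad\E\,|g-\E[g\mid\G]|^2\le2h .
\]
\end{lemma}

\begin{proof}
If $h=0$, let $\G$ be generated by $g$. Otherwise fix $\theta>0$. Truncating the Hermite expansions, we find a sequence $\tilde W$ of centred polynomials, all but finitely many of them zero, with
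\[
\sum_i\E(\tilde W^i)^2\le h,\qquad\sum_i\E(W^i-\tilde W^i)^2\le\theta/8 .
\]
The function $w^i(z,\Sigma)=\E\,\tilde W^i(z+\Sigma^{1/2}g)$ is a polynomial in $z$ and $\Sigma$.

We rebuild $g$ in $J$ small steps. Let $\zeta_1,\dots,\zeta_{J+1}$ be independent standard Gaussian vectors, and let $\mathfrak F_j$ be generated by the first $j$ of them. Start from $z_0=0$ and $\Sigma_0=I$, and put $\mu_j^i=w^i(z_j,\Sigma_j)$. Call the index $i$ \emph{frozen} at time $j$ if $|\mu_{j'}^i|\ge1$ for some $j'\le j$. Let $\pi_j$ be the orthogonal projection onto the vectors perpendicular to $\nabla_zw^i(z_j,\Sigma_j)$ for all frozen $i$. Define
\[
z_{j+1}=z_j+J^{-1/2}\pi_j\zeta_{j+1},\qquad\Sigma_{j+1}=\Sigma_j-J^{-1}\pi_j,\qquad0\le j<J,
\]
and $g=z_J+\Sigma_J^{1/2}\zeta_{J+1}$. Note that $0\le\Sigma_j\le I$. For each $y$, the sequence $\exp(\ii(y,z_j)-(\Sigma_jy,y)/2)$ is a martingale. Hence, given $\mathfrak F_j$, the vector $g$ is Gaussian with mean $z_j$ and covariance $\Sigma_j$. In particular, $g$ is standard and $\mu_j^i=\E[\tilde W^i\mid\mathfrak F_j]$.

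The trace of $\Sigma_J=J^{-1}\sum_{j<J}(I-\pi_j)$ is at most the number of indices frozen at time $J$. By Doob's maximal inequality,
\begin{equation}\label{eq:loss}
\E|g-z_J|^2=\E\tr\Sigma_J\le\sum_i\mathsf P\bigl\{\max_j|\mu_j^i|\ge1\bigr\}\le h .
\end{equation}

The moments of $z_j=\E[g\mid\mathfrak F_j]$ are bounded uniformly in $j$ and $J$. Taylor's formula therefore gives
\[
\mu^i_{j+1}-\mu_j^i=J^{-1/2}(\nabla_zw^i(z_j,\Sigma_j),\pi_j\zeta_{j+1})+O(1/J)
\]
in $L^4$, uniformly in $j$. Thus $\E\max_j|\mu^i_{j+1}-\mu^i_j|^4=O(1/J)$, which controls the overshoot at the time of freezing. After that time the first term vanishes. The remaining martingale increments then have total variance $O(1/J)$. Consequently, $\mathsf P\{\max_i|\mu_J^i|>3/2\}\le\theta/2$ for large $J$. By Chebyshev's inequality for $W-\tilde W$, the event
\[
\Omega_0=\bigl\{\sup_i|\E[W^i\mid\mathfrak F_J]|>2\bigr\}
\]
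has probability at most $\theta$.

To remove this event, take an independent event $\Omega_1$ of probability $\alpha$, and put $\Omega'=\Omega_0\cup\Omega_1$. Let $\G$ be generated by the sets $A\setminus\Omega'$, $A\in\mathfrak F_J$. Outside $\Omega'$, the conditional law of $g$ given $\G$ is the same as given $\mathfrak F_J$. On the atom $\Omega'$,
\[
|\E[W^i\mid\G]|=|\E[W^i1_{\Omega_0\setminus\Omega_1}]|/\mathsf P(\Omega')\le\sqrt{h\theta}/\alpha .
\]
By \eqref{eq:loss}, $\E|g-\E[g\mid\G]|^2\le h+\E[|g|^21_{\Omega'}]$. It remains to choose first $\alpha$ and then $\theta$ small.
\end{proof}

The proof specifies a conditional law, given $g$, of a random vector that generates $\G$. This law depends measurably on parameters, because the truncation level, $J$, $1/\alpha$, and $1/\theta$ may be taken to be the least suitable integers. We may therefore apply the lemma conditionally on a $\sigma$-field $\mathfrak E$, given which $g$ is standard Gaussian. Then $h$ is $\mathfrak E$-measurable, $\G\supset\mathfrak E$, and $\G$ is conditionally independent of all the original variables given $\mathfrak E$ and $g$.

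\medskip
The last common tool turns a field into a powder. Let $T$ be a centred, measurable, wide-sense homogeneous, $K$-valued field with spectral density $f$. Fix $\eps\in(0,1/2)$. Choose $\Lambda$ so that $T_0=\phi_{1/\Lambda}*T$ satisfies $\E|T_0(0)|^2\ge\sigma^2-\eps$, and let $f_0\le f$ be the spectral density of $T_0$. Choose a closed cube $Q_0\subset(0,1)^d$ with edges parallel to the axes and $|Q_0|\ge1-\eps$. Choose $\rho>0$ with $\|1_{Q_0}*\phi_\rho-1_{Q_0}\|_1\le\eps$.

Let $\Xi$ be the product of a Haar-distributed element of $O(d)$ and an independent scalar having a continuous density supported in $[1/2,1]$. We take $\Xi$ independent of $T$ and put $B=I+\delta\Xi$. For a unit vector $e$, the vector $\Xi e$ has a continuous radial density $\varrho$ that does not depend on $e$. The intensity of the random set $B(\Z^d\setminus\{0\})$ at a point $y$ is
\[
\sum_{j\ne0}(\delta|j|)^{-d}\varrho\Bigl(\frac{y-j}{\delta|j|}\Bigr).
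\]
This is a Riemann sum of mesh $1/|y|$. As $|y|\to\infty$ it converges, uniformly in the direction of $y$, to $\int(\delta|z|)^{-d}\varrho((e-z)/(\delta|z|))\dd z$. The last integral tends to $1$ as $\delta\to0$. Hence we can fix $\delta<1/2$ and $A_0>0$ such that the intensity is at most $1+\eps$ for $|y|\ge A_0/2\pi$, $|\det B-1|\le\eps$, and the translates of $Q_0$ by $(B^\top)^{-1}\Z^d$ are disjoint.

For an integer $\ell\ge1/\rho$, let $\Gamma=\ell(B^\top)^{-1}\Z^d$. Its cell is $D=\ell(B^\top)^{-1}[0,1)^d$, and its dual lattice is $\Gamma^*=(2\pi/\ell)B\Z^d$. Write $\langle\cdot\rangle$ for the average over $D$. Put
\begin{equation}\label{eq:per}
\chi=1_{\ell Q_0}*\phi_{\rho\ell},\qquad X(x)=\sum_{\lambda\in\Gamma}(\chi T_0)(x+\lambda)=\sum_{p\in\Gamma^*}X_pe^{\ii(p,x)} .
\end{equation}
Since $\sum_\lambda\chi(x+\lambda)\le1$, the function $X$ takes values in $K$. Its frequencies satisfy $|p|\le\Lambda+1$. On $\ell Q_0$ we have $|X-T_0|\le2M(1-\chi)$, whence
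\begin{equation}\label{eq:varX}
\E\langle|X|^2\rangle\ge\sigma^2-C\eps .
\end{equation}
From $X_p=|D|^{-1}\widehat{\chi T_0}(p)$ we obtain
\begin{equation}\label{eq:coef}
\E[X_pX_p^*\mid B]=\gamma f_\ell(p),\qquad f_\ell=f_0*\kappa_\ell .
\end{equation}
Here $\kappa_\ell=|\hat\chi|^2/\|\hat\chi\|_2^2$ is a probability density supported in $|q|\le1/(\rho\ell)$, and $\gamma=|D|^{-2}\|\hat\chi\|_2^2\le(1+\eps)^2(2\pi/\ell)^d$. By the choice of $B$, for every Borel function $b\ge0$,
\begin{equation}\label{eq:int}
\E\sum_{p\in\Gamma^*,\ |p|\ge A_0/\ell}\gamma\,b(p)\le(1+\eps)^3\int b(p)\dd p .
\end{equation}
For fixed $A$, the number of $p\in\Gamma^*$ with $|p|\le A/\ell$ is bounded uniformly in $\ell$ and $B$. As $|\hat\chi|\le|D|$, for such $p$ the quantity $\E[|X_p|^2\mid B]$ is at most the integral of $\tr f$ over the ball of radius $(A+1/\rho)/\ell$. Therefore
\begin{equation}\label{eq:low}
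\lim_{\ell\to\infty}\E\Bigl(\sum_{|p|\le A/\ell}|X_p|\Bigr)^2=0 .
\end{equation}

\begin{lemma}\label{lem:per}
Suppose that for each $\eps\in(0,1/2)$ there are $\ell$ and a random $\Gamma$-periodic trigonometric polynomial $Y$ with values in $K_\eps$ such that $Y_p=0$ for $|p|<A_0/\ell$ and
\[
\E[Y_pY_p^*\mid B]\le(1+\eps)\gamma f(p),\qquad\E\langle|Y-X|^2\rangle\le C\eps .
\]
Then, for each $\eps'>0$, there is a centred $K_{\eps'}$-valued powder with spectral density $f$.
\end{lemma}

\begin{proof}
Shift $(1+\eps)^{-2}Y$ by a uniformly distributed point of $D$. The result is a centred $K_\eps$-valued powder. By \eqref{eq:powder} and \eqref{eq:int}, it has a spectral density $f'\le f$. By \eqref{eq:varX}, $\int\tr(f-f')\le C\sqrt\eps$. Add an independent powder with density $f-f'$ from Lemma~\ref{lem:wave}. Its values have norm at most $C\eps^{1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

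We first prove that (ii) implies (i). The main part is the following statement.

\begin{lemma}\label{lem:main}
Let $P$ be a centred $K$-valued powder with isotropic spectral density $f$, and let $0<\eps<1$. There is a centred Poisson-generated field $Y$ with continuous realisations in $K_{2\eps}$, with spectral density at most $f$, and with $\E|Y(0)|^2\ge\sigma^2-C\eps$.
\end{lemma}

\begin{proof}
We choose the parameters in the order $N$, $\rho$, $r$, $\ell$. They are unrelated to those in \eqref{eq:per}.

\emph{Step 1: truncation.} By \eqref{eq:powder}, $0\notin S$ almost surely. Replace $P$ by zero unless $S$ has at most $N$ points, lies in the ball of radius $N$, and all distances in $S\cup\{0\}$ are at least $1/N$. For large $N$ the new polynomial satisfies
\[
\sigma_N^2:=\E\sum_p|v_p|^2\ge\sigma^2-\eps,\qquad\E\sum_pv_pv_p^*\delta_p\le f\dd p .
\]
The second inequality shows that $v_p$ lies almost surely in the range of $f(p)$. With $w_p=f^{-1/2}(p)v_p$ we have
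\begin{equation}\label{eq:white}
v_p=f^{1/2}(p)w_p,\qquad\E\sum_pw_pw_p^*\,\delta_p\le I\dd p .
\end{equation}

Let $g_0$ be a standard Gaussian variable, and let $\tau\colon\R\to\R^d$ be a Borel map such that $\tau(g_0)$ has density $\phi_N$. For each value of $S$, the phases $e^{\ii(p,\tau(g_0))}$, $p\in S$, are centred and orthonormal. By Bernstein's inequality, $P$ is Lipschitz with constant $MN$. Choose a Lipschitz map $\tilde\tau$, with constant $H$, such that
\begin{equation}\label{eq:tau}
\E\min\{2M,\,MN|\tau(g_0)-\tilde\tau(g_0)|\}^2\le\eps^2 .
\end{equation}

\emph{Step 2: gluing.} Take the germs $(a,k,u)$ of $\N$ with $u<\ell^{-d}$, and form the Voronoi mosaic of their positions. The numbers $\ell^du$ are independent and uniform on $[0,1)$. From each of them read a copy $\tilde P$ of $P$ and an independent family $(g_j)_{j\in\Z^d}$ of independent standard Gaussian variables. To the cell $V$ of the germ attach the polynomial
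\[
P_V(x)=U(k)\tilde P(k^{-1}(x-a)).
\]
By isotropy of $f$, it satisfies \eqref{eq:white} conditionally on all positions and orientations. The \emph{cubes} of $V$ are those sets $c=a+rk(j+[0,1)^d)$ that lie in $V$. For such a cube write $g_c=g_j$ and $t_c=k\tau(g_c)$. With $s=\rho r\ge1$, put
\[
\chi_c=1_c*\phi_s,\qquad\chi_V=1_V*\phi_s,\qquad X(x)=\sum_V\sum_{c\subset V}\chi_c(x)P_V(x+t_c).
\]
Then $\sum_c\chi_c\le\sum_V\chi_V=1$, so $X$ is a $K$-valued Poisson-generated field.

Let $\mathfrak E$ be generated by the positions, the orientations, and the polynomials $P_V$. Given $\mathfrak E$, terms belonging to different cubes are centred and independent. Fix $\rho$ so small that $\|\chi_c\|_2^2\ge(1-\eps)r^d$; by scaling, this condition does not involve $r$. As $\ell\to\infty$, the volume fraction of the points within any fixed distance of the cell boundaries tends to zero. Hence, for fixed $r$ and large $\ell$,
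\begin{equation}\label{eq:varglue}
\E|X(0)|^2=\sigma_N^2\,\E\sum_c\chi_c(0)^2\ge(1-\eps)^2\sigma_N^2 .
\end{equation}

\emph{Step 3: filtering.} For $c\subset V$, define a real function $\psi_c\in L^2(\R^d;L)$ by
\[
\hat\psi_c(\xi)=f^{1/2}(\xi)\sum_p\hat\chi_c(\xi-p)e^{\ii(p,t_c)}w_p,
\]
where $p$ and $w_p$ now refer to $P_V$. By orthonormality of the phases and \eqref{eq:white}, the expectation of $\hat\psi_c\hat\psi_c^*$ given the positions and orientations is at most $\|\hat\chi_c\|_2^2f\le(2\pi)^d|c|f$.

Let $Q_n=[0,n]^d$. From now on, sums over $V$ run over the finitely many cells with germs in $Q_n$. By stationarity, $\E\sum_V|V|=|Q_n|$. Let $X_n$ be the part of $X$ contributed by these cells, and put $Z_n=\sum_V\sum_{c\subset V}\psi_c$. Then
\begin{equation}\label{eq:dom}
\E Z_n=0,\qquad\E[\hat Z_n\hat Z_n^*]\le(2\pi)^d|Q_n|\,f .
\end{equation}

The error in one cube is
\[
e_c(x):=\psi_c(x)-\chi_c(x)P_V(x+t_c)=\sum_pe^{\ii(p,x+t_c)}u_{c,p}(x),
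\]
where $\hat u_{c,p}(q)=\hat\chi_c(q)(f^{1/2}(p+q)-f^{1/2}(p))w_p$. Put
\[
u_{V,p}=\sum_{c\subset V}e^{\ii(p,t_c)}u_{c,p},\qquad u_*=\sum_V(1-\chi_V)\sum_{c\subset V}e_c .
\]
Then
\begin{equation}\label{eq:split}
Z_n(x)-X_n(x)=\sum_V\chi_V(x)\sum_pe^{\ii(p,x)}u_{V,p}(x)+u_*(x).
\end{equation}
The spectrum of $u_{V,p}$ lies in the small ball of radius $1/s$, and that of $u_*$ lies in the ball of radius $N+2$. By \eqref{eq:white} and Plancherel's theorem,
\begin{equation}\label{eq:beta}
\E\sum_{V,p}\|u_{V,p}\|_2^2\le\beta(s)|Q_n|,\quad\beta(s)=\sup_{|q|\le1/s}\int\|f^{1/2}(p+q)-f^{1/2}(p)\|^2\dd p .
\end{equation}
Since $f^{1/2}\in L^2$, we have $\beta(s)\to0$ as $s\to\infty$.

We claim that for fixed $r$, uniformly in $n$,
\begin{equation}\label{eq:leak}
\E\|u_*\|_2^2\le\beta'(\ell)|Q_n|,\qquad\lim_{\ell\to\infty}\beta'(\ell)=0 .
\end{equation}
The left side equals $\E\sum_V\sum_{c\subset V}\|(1-\chi_V)e_c\|_2^2$. Given the positions and orientations, the expectation of $|e_c(x)|^2$ is $b(k^{-1}(x-x_c))$, where $x_c$ is the centre of $c$. By isotropy of $f$, the integrable function $b$ depends on neither $c$ nor $\ell$. If the ball of radius $2A$ about $x_c$ lies in $V$, the cube contributes at most
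\[
\int_{|x|>A}b+\|b\|_1\int_{|x|>A}\phi_s .
\]
The expected number of cubes is at most $r^{-d}|Q_n|$. Each remaining cube contributes at most $\|b\|_1$ and lies within $2A+r\sqrt d$ of a cell boundary. The expected number of these is $o(1)|Q_n|$ as $\ell\to\infty$. Letting first $\ell$ and then $A$ tend to infinity proves \eqref{eq:leak}.

\emph{Step 4: conditioning.} Apply Lemma~\ref{lem:obs}, conditionally on $\mathfrak E$, to the finite vector $g=(g_c)$ and to the sequence $W$ that lists all the terms of
\[
(2N/\eps)\,\mathcal S_{1/s}u_{V,p}\quad\text{for all }V,p,\qquad\text{and}\qquad(2/\eps)\,\mathcal S_{N+2}u_* .
\]
By \eqref{eq:sample}, $|\E[u_{V,p}\mid\G]|\le\eps/N$ and $|\E[u_*\mid\G]|\le\eps$ everywhere. Put $y_n=\E[Z_n\mid\G]$. Equation~\eqref{eq:split} gives
\begin{equation}\label{eq:unif}
\|y_n-\E[X_n\mid\G]\|_\infty\le2\eps .
\end{equation}
Thus $y_n$ takes values in $K_{2\eps}$. By Jensen's inequality, it also satisfies \eqref{eq:dom}.

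Next we show that little variance is lost. By \eqref{eq:sample}, \eqref{eq:beta}, and \eqref{eq:leak},
\[
\frac{r^d\,\E h}{|Q_n|}\le\frac{4C_0}{\eps^2}\Bigl(N^2\rho^{-d}\beta(\rho r)+r^d(N+2)^d\beta'(\ell)\Bigr).
\]
Choose $r$ and then $\ell$ so large that \eqref{eq:varglue} holds and $4(MNH)^2r^d\,\E h\le\eps^2|Q_n|$ for all $n$. Replacing each $t_c$ in $X_n$ by $k\tilde\tau(\E[g_c\mid\G])$ gives a $\G$-measurable function. The conditional expectation approximates $X_n$ in mean square at least as well as this function does. Using $|\sum_c\chi_cv_c|^2\le\sum_c\chi_c|v_c|^2$, \eqref{eq:tau}, and Lemma~\ref{lem:obs}, we obtain
\[
\E\|X_n-\E[X_n\mid\G]\|_2^2\le2\eps^2|Q_n|+4(MNH)^2r^d\,\E h\le3\eps^2|Q_n| .
\]
Moreover, $|X(x)-X_n(x)|\le M(1-\sum_V\chi_V(x))$. The expectation of the right side tends to zero as the distance from $x$ to the complement of $Q_n$ grows. Together with \eqref{eq:unif}, this gives
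\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\frac1{|Q_n|}\E\int_{Q_n}|y_n-X|^2\dd x\le16\eps^2 .
\end{equation}

\emph{Step 5: restoring the symmetries.} Write $\E[y_n(x)\mid\N]=\bar y_n(x,\N)$, choosing a jointly measurable version with values in $K_{2\eps}$. Both \eqref{eq:dom} and \eqref{eq:close} hold for $\bar y_n$. Define
\[
\Psi_n(\nu)=\frac1{|Q_n|}\int_{Q_n}\bar y_n(x,\nu+x)\dd x .
\]
This functional is centred and takes values in $K_{2\eps}$. For $z$ in a bounded set,
\[
\Psi_n(\nu-z)=\frac1{|Q_n|}\int_{Q_n}\bar y_n(x+z,\nu+x)\dd x+O(1/n).
\]
Let $a\colon\R^d\to L$ be continuous with compact support. By Jensen's inequality, stationarity of $\N$, Plancherel's theorem, and \eqref{eq:dom},
\begin{align*}
\E\Bigl(\int(a(z),\Psi_n(\N-z))\dd z\Bigr)^2
&\le\frac1{|Q_n|}\int_{\R^d}\E\Bigl(\int(a(z),\bar y_n(x+z,\N))\dd z\Bigr)^2\dd x+o(1)\\
&\le\int\hat a^*f\hat a\dd p+o(1).
\end{align*}
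Stationarity also gives $\E(\Psi_n(\N),X(0))=|Q_n|^{-1}\E\int_{Q_n}(\bar y_n,X)\dd x$.

Let $\Psi$ be a weak limit point of $\Psi_n$ in $L^2$. Closed convex sets are weakly closed, so $\Psi$ is centred, takes values in $K_{2\eps}$, and satisfies the last bound without the $o(1)$ term. By the Bochner--Cram\'er theorem, the spectral measure of $\Psi(\N-x)$ is at most $f\dd p$. By \eqref{eq:close},
\begin{equation}\label{eq:corr}
\E(\Psi(\N),X(0))\ge\E|X(0)|^2-4\eps(\E|X(0)|^2)^{1/2}.
\end{equation}
Choose a version of $\Psi$ with all values in $K_{2\eps}$, and replace it by $\int_GU(k)^{-1}\Psi(k\nu)\dd k$. All the listed properties survive, because they are convex and because $K$, $f$, $X$, and the law of $\N$ respect the action of $G$. The field $\Psi(\N-x)$ is now Poisson-generated. By \eqref{eq:corr} and \eqref{eq:varglue}, its variance is at least $\sigma^2-C\eps$. Its convolution with $\phi_t$, for small $t$, has continuous realisations and is the required field $Y$.
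\end{proof}

We now make the spectral density exact by successive corrections, in the manner of de Leeuw, Kahane, and Katznelson \cite{dLKK}. Assume (ii), and choose $\delta>0$ with $K_{3\delta}\subset\mathcal O$. Lemma~\ref{lem:main} gives a $K_\delta$-valued field $Y_1$ with density $f_1\le f$ and $\int\tr(f-f_1)\le\delta^2/4$.

Suppose that $f-f_1-\dots-f_j$ is nonnegative-definite and the integral of its trace is at most $4^{-j}\delta^2$. This remainder is an isotropic spectral density. Apply Lemma~\ref{lem:wave} to it, and then Lemma~\ref{lem:main} with a ball in place of $K$. We obtain a field $Y_{j+1}$ with $|Y_{j+1}|\le2^{1-j}\delta$, whose density $f_{j+1}$ extends the hypothesis to $j+1$.

Divide the space of marks into countably many parts of infinite measure. This splits $\N$ into independent copies of itself; use the $j$th copy to generate $Y_j$. The series $T=\sum_jY_j$ converges uniformly. Its sum is centred, continuous, Poisson-generated, and $K_{3\delta}$-valued, and its spectral density is $\sum_jf_j=f$. This proves (i).

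\medskip
Conversely, assume (i), and let $T$ be the given field. A square-integrable functional of the germs in a bounded region generates a field with compactly supported correlation tensor, hence with a spectral density. Such functionals are dense in $L^2$, and the vectors with absolutely continuous spectral measure form a closed subspace. So $T$ has a spectral density $f$.

We verify the hypothesis of Lemma~\ref{lem:per}, with $X$ as in \eqref{eq:per} and $B$ independent of $\N$. Let $Z$ be the real $\Gamma$-periodic polynomial with coefficients
\[
Z_p=f_0^{1/2}(p)f_\ell^{-1/2}(p)X_p\quad(|p|\ge A_0/\ell),\qquad Z_p=0\quad(|p|<A_0/\ell).
\]
By \eqref{eq:coef}, $X_p$ lies almost surely in the range of $f_\ell(p)$, and for $|p|\ge A_0/\ell$
\[
\E[Z_pZ_p^*\mid B]\le\gamma f(p),\qquad\E[|Z_p-X_p|^2\mid B]\le\gamma\|f_0^{1/2}(p)-f_\ell^{1/2}(p)\|^2 .
\]
The Powers--St{\o}rmer inequality \cite{PS} states that $\|A_1^{1/2}-A_2^{1/2}\|^2\le\tr|A_1-A_2|$ for nonnegative-definite $A_1$, $A_2$. Since $f_\ell\to f_0$ in $L^1$, it follows from \eqref{eq:int} and \eqref{eq:low} that
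\begin{equation}\label{eq:ZX}
\lim_{\ell\to\infty}\E\langle|Z-X|^2\rangle=0 .
\end{equation}

The parts of $\N$ over the cubes $j+[0,1)^d$, shifted back by $j$, are independent and identically distributed. Represent them as a fixed Borel function of independent standard Gaussian variables $g_j$, $j\in\Z^d$. Let $g$ list the $\ell^d$ variables that belong to $[0,\ell)^d$. Let $\omega$ be a fixed multiple of some $\phi_s$, $s\ge1$, with $\omega\ge1$ on every possible cell $D/\ell$. Apply Lemma~\ref{lem:obs}, conditionally on $B$, to
\[
W=(2/\eps)\,\E\bigl[\mathcal S_{\Lambda+2}\bigl(\omega(\cdot/\ell)(Z-X)\bigr)\bigm|B,g\bigr].
\]
By periodicity, $\|\omega(\cdot/\ell)(Z-X)\|_2^2\le C\ell^d\langle|Z-X|^2\rangle$. Hence \eqref{eq:sample} and \eqref{eq:ZX} give $\E h=o(\ell^d)$.

Put $Y=\E[Z\mid\G]$. By \eqref{eq:sample}, $|Y-\E[X\mid\G]|\le\eps$ on $D$, hence everywhere. So $Y$ takes values in $K_\eps$. By Jensen's inequality, $\E[Y_pY_p^*\mid B]\le\gamma f(p)$. It remains to bound $X-\E[X\mid\G]$. From \eqref{eq:per},
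\begin{align*}
\E\int_D|X-\E[X\mid\G]|^2&\le\int\chi\,\E|T_0-\E[T_0\mid\G]|^2\\
&\le M^2\eps\ell^d+\int_{[0,\ell]^d}\E|T_0-\E[T_0\mid\G]|^2 .
\end{align*}
Regard the restriction of $T_0$ to the unit cube as a random element of $L^2([0,1]^d;L)$. Approximate it, with mean square error at most $\eps$, by a Lipschitz function of finitely many $g_j$. This function does not depend on $\ell$, and its shifts serve for the other unit cubes. For all but $O(\ell^{d-1})$ cubes of $[0,\ell]^d$, the shifted function involves only coordinates of $g$. Evaluating it at $\E[g\mid\G]$ gives a $\G$-measurable approximation to $T_0$. Each coordinate is used a bounded number of times, so the last integral is at most
\[
2\eps\ell^d+O(\E h)+O(\ell^{d-1})=(2\eps+o(1))\ell^d .
\]
Thus $\E\langle|Y-X|^2\rangle\le C\eps$ for large $\ell$. Lemma~\ref{lem:per} gives (ii).

\subsection{Proof of Theorem~\ref{th:2}}

A spectral density is necessary by Theorem~\ref{th:1} with $\mathcal O=L$. If it exists, apply Lemma~\ref{lem:wave} and Theorem~\ref{th:1}, taking for $\mathcal O$ any open ball about the origin of radius greater than $\sqrt2\,\sigma$.

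To see that the constant is sharp, let $f\ne0$ be a scalar radial density supported in $1-\delta\le|p|\le1$. Let $T$ be any centred field with this density and $|T|\le M$. It has a version whose realisations have spectrum in the unit ball. Duffin and Schaeffer \cite{DS} proved that an entire function $u$ of exponential type at most~$1$, real and bounded by $M$ on the real line, satisfies $u^2+(u')^2\le M^2$ there. Applying this along the line through $0$ in the direction of $\nabla T(0)$, we get $T(0)^2+|\nabla T(0)|^2\le M^2$. Hence
\[
M^2\ge\int(1+|p|^2)f(p)\dd p\ge\bigl(1+(1-\delta)^2\bigr)\sigma^2,
\]
and $\delta$ is arbitrary.

\subsection{Proof of Theorem~\ref{th:3}}

Clearly (i) implies (iii), and (iii) implies (iv) by taking expectations. Under (iv), the prescribed moments define a positive linear functional on the quadratic polynomials on the compact space $K^{\R^d}$. These include the constants, so the functional extends to a positive functional on all continuous functions, that is, to a probability measure. The coordinate field realises the pair, which is (iii).

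Assume (iii). The field is mean-square continuous, so it has a measurable $K$-valued version $T$. Define $X$ by \eqref{eq:per}. Let $\vartheta$ be a smooth radial function with values in $[0,1]$, equal to $0$ for $|p|\le1$ and to $1$ for $|p|\ge2$. For $A\ge A_0$, let $Z$ be the periodic polynomial with coefficients
\[
Z_p=\vartheta(\ell p/A)\Pi(p)X_p .
\]
Take $\eta$ from \eqref{eq:reg}, with $\Lambda+1$ in place of $\Lambda$, and let $A\ge1/(\rho\eta)$. If $Z_p\ne0$, then $A/\ell\le|p|\le\Lambda+1$, and $\kappa_\ell$ is supported in $|q|\le\eta|p|$. By \eqref{eq:coef} and \eqref{eq:reg},
\begin{equation}\label{eq:domreg}
\E[Z_pZ_p^*\mid B]\le(1+\eps)\gamma f(p).
\end{equation}

Let $b_j$, $j\ge0$, be the operator-valued Schwartz kernels with
\[
\hat b_j(p)=\bigl(\vartheta(2^{-j}\ell p/A)-\vartheta(2^{-j-1}\ell p/A)\bigr)(I-\Pi(p)).
\]
Then
\begin{equation}\label{eq:dyadic}
X(x)-Z(x)=\sum_p(1-\vartheta(\ell p/A))X_pe^{\ii(p,x)}+\sum_{j\ge0}(b_j*X)(x).
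\end{equation}
Below, $C_1$ and $C_2$ depend only on $\Pi$, $\vartheta$, and $\phi$. The kernels are dilates of a single one, so $\int|y|\,\|b_j(y)\|\dd y\le C_12^{-j}\ell/A$. Since $f=\Pi f\Pi$, the continuous field $b_j*T_0$ has zero variance and vanishes almost surely. Therefore
\[
(b_j*X)(x)=\sum_{\lambda\in\Gamma}\int b_j(y)\bigl(\chi(x+\lambda-y)-\chi(x+\lambda)\bigr)T_0(x+\lambda-y)\dd y .
\]
The translates of $\ell Q_0$ by $\Gamma$ are disjoint, so
\[
\sum_\lambda|\chi(x+\lambda-y)-\chi(x+\lambda)|\le\|\phi_{\rho\ell}(\cdot-y)-\phi_{\rho\ell}\|_1\le\frac{C_2|y|}{\rho\ell}.
\]
Thus the second sum in \eqref{eq:dyadic} is bounded by $2MC_1C_2/(\rho A)$. Fix $A$ so large that this is at most $\eps/2$. By \eqref{eq:low}, the supremum of the first sum tends to zero in probability as $\ell\to\infty$.

Put $Y=Z$ if $\|X-Z\|_\infty\le\eps$, and $Y=0$ otherwise. Then $Y$ takes values in $K_\eps$, satisfies \eqref{eq:domreg}, and $\E\langle|Y-X|^2\rangle\le\eps^2+o(1)$. Lemma~\ref{lem:per} gives (ii), and Theorem~\ref{th:1} gives (i).

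\section{Concluding remarks}\label{sec:4}

A mixture of two powders is a powder. Theorem~\ref{th:1} therefore shows that the correlation tensors of admissible Poisson-generated fields with a given mean form a convex set, although a mixture of two distinct ergodic laws is never ergodic.

For a one-sided constraint, other powders improve on the plane wave. Let $d=3$, $G=O(3)$, $L=\R$, and $\mathcal O=(0,\infty)$. Let $e_1,\dots,e_4$ be the vertices of a regular tetrahedron with unit edges, and put
\[
P(x)=\frac m4\Bigl|\sum_{j=1}^4e^{\ii(\lambda(ke_j,x)+\varphi_j)}\Bigr|^2 ,\qquad m>0.
\]
Here $k$ is Haar-distributed, the phases $\varphi_j$ are uniform, $\lambda$ follows the normalised radial spectral measure, and all are independent. This nonnegative powder has mean $m$, variance $3m^2/4$, and the required normalised spectrum. The powder $m+t(P-m)$ is admissible for $0\le t<1$. Hence every isotropic correlation function on $\R^3$ with a spectral density and $R(0)<3m^2/4$ belongs to a uniformly elliptic mixing scalar conductivity with mean $m$.

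The theorems also apply to multiphase media and polycrystals, above any prescribed resolution $\delta>0$. Let $K_0$ be a compact invariant set of phase tensors, and let $T$ be a Poisson-generated field with values in its convex hull. Choose a Borel map $\Theta(v,u)\in K_0$ with $\int_0^1\Theta(v,u)\dd u=v$. Cut each cell of an independent Poisson--Voronoi mosaic into pieces of diameter less than $\delta$, using the grid carried by its germ. On a piece with orientation $k$ and an independent uniform label $u$, replace $T(x)$ by $U(k)\Theta(U(k)^{-1}T(x),u)$. Given $T$ and the mosaic, the new values have mean $T(x)$ and are independent in different pieces. The new field is thus $K_0$-valued and Poisson-generated, with the same mean as $T$ and the same correlation tensor for $|\xi|\ge\delta$.

Several questions remain open. We do not know whether regularity can be dropped from Theorem~\ref{th:3}. Our construction uses a weak limit, so it provides neither a finite sampling algorithm nor a rate of mixing. Finally, singular spectra cannot come from Poisson noise, but they may occur for other ergodic fields. We conjecture that, for $d\ge2$, no bounded ergodic scalar field has the uniform measure on a sphere as its spectral measure.

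\end{document}
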